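\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Rayleigh's conjecture in Gauss space]
{Rayleigh's conjecture for clamped plates in Gauss space and weighted volume-preserving variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent In this paper, we prove the analogue in Gauss space of Rayleigh's conjecture
for the clamped plate: in every dimension, half-spaces have the least fundamental tone
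among open sets of given Gaussian measure, and they are the only minimizers up to null sets.
Chasman and Langford \cite{CL} obtained this inequality up to a constant factor.
Our theorem holds for plates under tension and for all positive integer powers of the
Ornstein-Uhlenbeck operator as well. We also extend the sharp inequality for plates to
manifolds with positive Bakry-\'Emery Ricci curvature. The proof adapts the weighted
volume-preserving variations and the $\cF$-functional from the theory of
$\lambda$-hypersurfaces of Cheng and Wei \cite{CW}.
\end{abstract}

\maketitle

\footnotetext{2020 \textit{Mathematics Subject Classification}: 35P15, 35J40, 49Q10, 58J50.}
\footnotetext{\textit{Key words and phrases}: clamped plate, Gauss space, fundamental tone,
weighted volume-preserving variations, $\cF$-functional, weak stability.}

\section{Introduction}

\noindent
Let $d\gamma=(2\pi)^{-n/2}e^{-|x|^2/2}dx$ be the Gaussian measure on $\R^n$ and let
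$$
\cL u=\Delta u-\langle x,\nabla u\rangle
$$
be the Ornstein-Uhlenbeck operator. The {\it fundamental tone} of a clamped plate
$\Omega\subset\R^n$ in Gauss space is
$$
\Gamma(\Omega)=\inf_{0\neq u\in C_c^\infty(\Omega)}
\frac{\int(\cL u)^2d\gamma}{\int u^2d\gamma}.
$$
For a smooth bounded domain, it is the first eigenvalue of
$$
\cL^2u=\Gamma u\ \ \text{in }\Omega,\qquad u=|\nabla u|=0\ \ \text{on }\partial\Omega.
$$

\noindent
For the Lebesgue measure and the operator $\Delta^2$, Rayleigh \cite{R} conjectured that the
disk has the least fundamental tone among plates of given area. The main difficulty is that
the first eigenfunction may change sign. Building on the work of Talenti \cite{T},
Nadirashvili \cite{N} proved the conjecture in the plane, and Ashbaugh and Benguria \cite{AB}
proved it for $n=2,3$. For $n\geq4$, Ashbaugh and Laugesen \cite{AL} showed that the same
method gives the inequality up to a factor. Krist\'aly \cite{Kr} treated manifolds of positive
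Ricci curvature, for all plates when $n=2,3$ and for sufficiently large plates when $n\geq 4$.

\noindent
In Gauss space, balls are replaced by half-spaces. Ehrhard \cite{Eh} proved that they
minimize the first Dirichlet eigenvalue of $-\cL$. Chasman and Langford \cite{CL} studied the
Gaussian analogue of Rayleigh's conjecture, which asks whether
\begin{equation}\label{eq:conj}
\Gamma(\Omega)\geq\Gamma(H)
\end{equation}
whenever $H$ is a half-space with $\gamma(H)=\gamma(\Omega)$. By rearrangement, they proved
$\Gamma(\Omega)\geq C\,\Gamma(H)$ with a constant $C$ depending on $\gamma(\Omega)$, and they
found numerically that $C\geq0.91$. As far as we know, \eqref{eq:conj} has remained open.

\noindent
The Gaussian isoperimetric problem can also be studied without rearrangement.
Cheng and Wei \cite{CW} introduced $\lambda$-hypersurfaces, that is, the solutions of
$H+\langle X,N\rangle=\lambda$, as the critical points of the Gaussian area for weighted
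volume-preserving variations. Their stability analysis rests on two devices, both going back to
Colding and Minicozzi \cite{CM} for $\lambda=0$. The first is that translations
produce explicit eigenfunctions of the second variation. The second is the $\cF$-functional, in
which the center and the scale of the Gaussian are varied together with the hypersurface.
McGonagle and Ross \cite{MR} used translations to show that only hyperplanes are stable, and
Barchiesi, Brancolini and Julin \cite{BBJ} used them to reduce an isoperimetric problem to one
dimension.

\noindent
In this paper, we carry these two devices over to higher order operators and prove
\eqref{eq:conj} for every $n\geq1$ and every $\gamma(\Omega)\in(0,1)$, together with its
equality case. No sign condition on the eigenfunction and no regularity of $\Omega$ is required.
In fact, we prove the same result for
\begin{equation}\label{eq:op}
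(-\cL+\tau_1)(-\cL+\tau_2)\cdots(-\cL+\tau_m),\qquad m\geq1,\quad \tau_i\geq0,
\end{equation}
with Dirichlet conditions of order $m$. We make no claim about the Euclidean conjecture.

\noindent
The paper has the following plan. In section 2, we define the fundamental tone of
\eqref{eq:op} and give a weighted estimate for its eigenfunctions. In section 3, positivity
properties on bounded intervals are collected. In section 4, we compute the first and second
variations for weighted volume-preserving variations of an interval. In section 5, we show that
every critical bounded interval is weakly unstable, which solves the problem for $n=1$.
In section 6, an $\cF$-functional is used to pass from $\R^n$ to lines. In section 7, we
prove the main result, Theorem \ref{thm:main}. In section 8, the sharp inequality for plates is
extended to manifolds with ${\rm Ric}+\nabla^2f\geq g$.

\section{The weighted energy and the fundamental tone}

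\noindent
Throughout the paper, we fix a polynomial
$$
P(t)=(t+\tau_1)\cdots(t+\tau_m),\qquad m\geq1,\quad\tau_i\geq0,
$$
and put $L=P(-\cL)$. We write $\gamma$ for the standard Gaussian measure in any dimension,
$\varphi$ for its density on $\R$, and $\|\cdot\|$ for the norm of $L^2(\gamma)$.

\noindent
Let $(t)_j=t(t-1)\cdots(t-j+1)$ and $(t)_0=1$, and write $P(t)=\sum_{j=0}^mc_j(t)_j$.
From $(t+\tau)(t)_j=(t)_{j+1}+(j+\tau)(t)_j$, induction on $m$ gives
$$
c_0\geq0,\qquad c_1,\dots,c_{m}>0,\qquad c_m=1.
$$
From $(t+1)_j=(t)_j+j(t)_{j-1}$, we get
\begin{equation}\label{eq:shift}
P(t+1)=P(t)+\sum_{j=0}^{m-1}(j+1)c_{j+1}(t)_j.
\end{equation}
The adjoint of $\partial_i$ in $L^2(\gamma)$ is $\partial_i^*=-\partial_i+x_i$. We have
$-\cL=\sum_i\partial_i^*\partial_i$ and
\begin{equation}\label{eq:comm}
\partial_i(-\cL)=(-\cL+1)\partial_i.
\end{equation}
It follows by induction that $(\nabla^j)^*\nabla^j=(-\cL)_j$. Hence
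\begin{equation}\label{eq:L}
L=\sum_{j=0}^mc_j(\nabla^j)^*\nabla^j.
\end{equation}
We define the {\it weighted energy} by
$$
E(u)=\int q(u)\,d\gamma,\qquad q(u)=\sum_{j=0}^mc_j|\nabla^ju|^2,
$$
so that $E(u)=\int uLu\,d\gamma$ for $u\in C_c^\infty(\R^n)$.

\noindent
Let $W^m(\R^n)$ be the space of functions whose weak derivatives of order at most $m$ lie in
$L^2(\gamma)$, and let $W^m_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in it. The
identity $\int(|x|^2-n)w^2d\gamma=2\int w\langle x,\nabla w\rangle d\gamma$ gives
\begin{equation}\label{eq:hardy}
\int|x|^2w^2d\gamma\leq2n\int w^2d\gamma+4\int|\nabla w|^2d\gamma,\qquad w\in W^1(\R^n).
\end{equation}
By \eqref{eq:hardy} and Rellich's theorem, $W^m(\R^n)$ is compactly embedded in $L^2(\gamma)$.

\begin{definition}
The fundamental tone of a non-empty open set $\Omega\subset\R^n$ is
$$
\Gamma(\Omega)=\min\{E(u):\ u\in W_0^m(\Omega),\ \|u\|=1\}.
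$$
A minimizer is called a first eigenfunction. For $0<v<1$, we put
\begin{equation}\label{eq:star}
\Gamma_*(v)=\min\{E(w):\ w\in W^m(\R),\ \|w\|=1,\ \gamma(\{w\neq0\})\leq v\}.
\end{equation}
\end{definition}

\noindent
Both minima are attained, by the compact embedding and, for the constraint in
\eqref{eq:star}, by Fatou's lemma. The function $\Gamma_*$ is non-increasing.

\begin{example}
For $P(t)=t(t+\tau)$, we have $q(u)=|\nabla^2u|^2+(1+\tau)|\nabla u|^2$ and
$$
E(u)=\int\bigl((\cL u)^2+\tau|\nabla u|^2\bigr)d\gamma.
$$
This is the clamped plate under tension $\tau$. The case $\tau=0$ is the one in \eqref{eq:conj}.
\end{example}

\begin{lemma}\label{lem:moment}
If $u$ is a first eigenfunction of $\Omega\subset\R^n$ and $\Gamma(\Omega)\leq K$, then
$$
\int e^{|x|}\sum_{j=0}^m|\nabla^ju|^2d\gamma\leq C(n,P,K).
$$
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let $\rho=\bigl(\varepsilon+e^{-\frac12\sqrt{1+|x|^2}}\bigr)^{-1}$.
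This function is bounded, and $|\nabla^l\rho|\leq C\rho$ for $l\leq m$. Here and below, the
constants depend only on $n$, $P$ and $K$. Put $U=\sum_{j<m}|\nabla^ju|^2$. Since
$\rho^2u\in W^m_0(\Omega)$, the Euler-Lagrange equation gives
$$
\sum_{j=0}^mc_j\int\langle\nabla^ju,\nabla^j(\rho^2u)\rangle d\gamma
=\Gamma(\Omega)\int\rho^2u^2d\gamma.
$$
By the Leibniz rule and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:cacc}
\int\rho^2|\nabla^mu|^2d\gamma\leq C\int\rho^2U\,d\gamma.
\end{equation}
Applying \eqref{eq:hardy} to the components of $\rho\nabla^ju$ for $j<m$ and using
\eqref{eq:cacc}, we obtain $\int|x|^2\rho^2Ud\gamma\leq C_1\int\rho^2Ud\gamma$. So the set
$\{|x|^2\geq2C_1\}$ carries at most half of $\int\rho^2Ud\gamma$, and
$$
\int\rho^2U\,d\gamma\leq2\int_{|x|^2<2C_1}\rho^2U\,d\gamma\leq C\int U\,d\gamma\leq C.
$$
We combine this with \eqref{eq:cacc} and let $\varepsilon\to0$.
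\end{proof}

\section{Properties of bounded intervals}

\noindent
In this section, $n=1$ and $J=(a,b)$ is a bounded interval. The two lemmas below are
classical facts about disconjugate equations (see Coppel \cite{Co}), and we include their short
proofs. Zeros are counted in $[a,b]$ with multiplicity, each point at most $2m$ times.

\begin{lemma}\label{lem:zeros}
Let $w$ be smooth on $[a,b]$.
\begin{enumerate}
\item If $Lw>0$ almost everywhere, then $w$ has at most $2m$ zeros.
\item If $Lw=0$ and $w\not\equiv0$, then $w$ has at most $2m-1$ zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\geq0$, the solution of $(\varphi h')'=\tau\varphi h$ with $h(0)=1$ and $h'(0)=0$ is
positive on $\R$, and
$$
(\cL-\tau)w=\frac1{\varphi h}\Bigl(\varphi h^2\bigl(\frac wh\bigr)'\Bigr)'.
$$
Hence there are smooth positive functions $\rho_0,\dots,\rho_{2m}$ such that the functions
$w_0=\rho_0w$ and $w_k=\rho_kw_{k-1}'$ satisfy $w_{2m}=(-1)^mLw$. Suppose $w$ has at least $r$
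zeros. By Rolle's theorem, for $k\leq2m-1$ the function $w_k$ has at least $r-k$ zeros, each
point being counted at most $2m-k$ times.

In case (1), $w_{2m-1}$ is strictly monotone, so $r-(2m-1)\leq1$. In case (2), if $r\geq2m$,
then each of $w_0,\dots,w_{2m-1}$ has a zero. Since $w_{2m}=0$, we find successively that
$w_{2m-1},\dots,w_0$ vanish identically.
\end{proof}

\noindent
For $g\in L^2(J,\gamma)$, let $Gg\in W_0^m(J)$ be the solution of $Lw=g$. The operator $G$ is
compact, self-adjoint and positive definite on $L^2(J,\gamma)$, and its norm is $1/\Gamma(J)$.

\begin{lemma}\label{lem:pos}
If $g\geq0$, then $Gg\geq0$. The eigenvalue $\Gamma(J)$ is simple, and the first eigenfunction
$u$ can be chosen so that
\begin{equation}\label{eq:sign}
u>0\ \text{ in }J,\qquad u^{(m)}(a)>0,\qquad(-1)^mu^{(m)}(b)>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be smooth and positive on $[a,b]$. Then $w=Gg$ has $m$ zeros at each end point, and so
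it has none in $J$ by Lemma \ref{lem:zeros}. Since $\int wg\,d\gamma=E(w)>0$, we have $w>0$. The
first assertion follows by approximation.

If $u$ is a first eigenfunction, then $\int_J|u|\,G|u|\,d\gamma\geq\int_Ju\,Gu\,d\gamma$. Thus
$|u|$ is also a first eigenfunction. Solutions of $Lu=\Gamma(J)u$ are real analytic, so
$u=\pm|u|$ and $u\neq0$ almost everywhere in $J$. Two such functions cannot be orthogonal, and
therefore $\Gamma(J)$ is simple. If we take $u\geq0$, then $Lu>0$ almost everywhere. By Lemma
\ref{lem:zeros}, $u$ has exactly $m$ zeros at each end point and no other zero, which is
\eqref{eq:sign}.
\end{proof}

\begin{remark}\label{rem:P1}
The polynomial $P_1(t)=P(t+1)$ is of the same form as $P$. Both lemmas therefore hold for
$L_1=P_1(-\cL)$ and its Green operator $G_1$.
\end{remark}

\section{The first and second variation formulas}

\noindent
In this section, we move a bounded interval $J=(a,b)$ without changing its Gaussian measure.
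For small $s$, let $J_s=(a(s),b(s))$ be given by
$$
a'(s)=\frac1{\varphi(a(s))},\qquad b'(s)=\frac1{\varphi(b(s))},\qquad J_0=J.
$$
Then $\gamma(J_s)=\gamma(J)$. We call $J_s$ the {\it weighted volume-preserving variation} of
$J$, and we put $\Gamma(s)=\Gamma(J_s)$ and $\Gamma=\Gamma(J)$.

\noindent
Let $u_s$ be the positive first eigenfunction of $J_s$ and $u=u_0$. Since the eigenvalue is
simple, analytic perturbation theory \cite[Chapter VII]{Ka}, applied after an affine change to a
fixed interval, shows that $\Gamma(s)$ and $u_s$ depend smoothly on $s$. We continue $u_s$ to
$\R$ as a solution of $Lu_s=\Gamma(s)u_s$. Then $u_s(x)$ is smooth in $(s,x)$. From now on,
primes and superscripts on functions of $x$ denote derivatives in $x$, and $[f]=f(b)-f(a)$.

\noindent
Let $\cZ$ be the space of smooth functions on $[a,b]$ whose derivatives of orders
$0,\dots,m-2$ vanish at $a$ and $b$. For $m=1$, there is no condition. Define
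$$
B(V,W)=\int_J\Bigl(\sum_{j=0}^mc_jV^{(j)}W^{(j)}-\Gamma VW\Bigr)d\gamma.
$$
By \eqref{eq:L} and integration by parts, for smooth $V$ and $W\in\cZ$,
\begin{equation}\label{eq:green}
B(V,W)=\int_JW(L-\Gamma)V\,d\gamma+[\varphi V^{(m)}W^{(m-1)}].
\end{equation}
Set $Z=-\frac{\partial u_s}{\partial s}\big|_{s=0}$. Differentiating the equation and the
boundary conditions of $u_s$ in $s$, we obtain $Z\in\cZ$ and
\begin{equation}\label{eq:Z}
(L-\Gamma)Z=-\Gamma'(0)u,\qquad Z^{(m-1)}=\frac{u^{(m)}}{\varphi}\ \ \text{at $a$ and $b$}.
\end{equation}

\begin{lemma}\label{lem:first}
The first variation is given by $\Gamma'(0)=-[(u^{(m)})^2]$.
\end{lemma}

\begin{proof}
By \eqref{eq:green} and \eqref{eq:Z}, $B(u,Z)=[(u^{(m)})^2]$ and $B(Z,u)=-\Gamma'(0)$.
\end{proof}

\begin{definition}
The interval $J$ is called critical if $\Gamma'(0)=0$, that is, if $(u^{(m)})^2=\lambda$ at both
end points for some constant $\lambda$. A critical interval is called weakly unstable if
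$\Gamma''(0)<0$.
\end{definition}

\noindent
This overdetermined boundary condition takes the place of the equation of a
$\lambda$-hypersurface. In view of \eqref{eq:sign}, we may put $\eta=u^{(m+1)}/u^{(m)}$ at $a$
and $b$, and define a symmetric form on $\cZ$ by
$$
Q(V,W)=B(V,W)-[\varphi\eta V^{(m-1)}W^{(m-1)}].
$$

\begin{proposition}\label{prop:second}
Let $J$ be critical. If $V\in\cZ$ and $V^{(m-1)}=u^{(m)}/\varphi$ at $a$ and $b$, then
$$
\frac12\Gamma''(0)=Q(Z,Z)\leq Q(V,V).
$$
\end{proposition}

\begin{proof}
Lemma \ref{lem:first} holds for every $J_s$. Differentiating it in $s$ and using
\eqref{eq:Z}, we get
$$
\frac12\Gamma''(0)=\Bigl[u^{(m)}\Bigl(Z^{(m)}-\frac{u^{(m+1)}}{\varphi}\Bigr)\Bigr]
=[\varphi Z^{(m)}Z^{(m-1)}]-[\varphi\eta(Z^{(m-1)})^2].
$$
Since $\Gamma'(0)=0$, we have $(L-\Gamma)Z=0$, and the right side is $Q(Z,Z)$ by
\eqref{eq:green}. The function $W=V-Z$ belongs to $W_0^m(J)$. Hence $Q(Z,W)=0$ by
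\eqref{eq:green}, and $Q(W,W)=B(W,W)\geq0$ by the definition of $\Gamma$. Thus
$Q(V,V)\geq Q(Z,Z)$.
\end{proof}

\section{The weak instability of bounded intervals}

\noindent
For a $\lambda$-hypersurface, a translation gives an eigenfunction of the Jacobi operator. Here
it gives the function $u'\in\cZ$, which satisfies
\begin{equation}\label{eq:transl}
L_1u'=\Gamma u'
\end{equation}
by \eqref{eq:comm}. Define
$$
R(V,W)=\sum_{j=0}^{m-1}(j+1)c_{j+1}\int_JV^{(j)}W^{(j)}d\gamma,\qquad Q_1=Q+R.
$$
Then $R(V,V)\geq c_1\int_JV^2d\gamma$. By \eqref{eq:shift}, the form $B+R$ is obtained from $B$
by replacing $P$ with $P_1$, while keeping the number $\Gamma$. In particular,
$\Gamma\|G_1\|<1$, and for $V,W\in\cZ$,
\begin{equation}\label{eq:green1}
Q_1(V,W)=\int_JW(L_1-\Gamma)V\,d\gamma+\bigl[\varphi\,(V^{(m)}-\eta V^{(m-1)})W^{(m-1)}\bigr].
\end{equation}
From \eqref{eq:transl} and the definition of $\eta$, we obtain
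\begin{equation}\label{eq:null}
Q_1(u',W)=0\qquad\text{for all }W\in\cZ.
\end{equation}

\noindent
A translation does not preserve the weighted volume in general. We therefore split $u'$ into
two parts, one for each end point.

\begin{lemma}\label{lem:split}
There are $Y_1,Y_2\in\cZ$ such that
$$
Y_1+Y_2=u',\qquad Y_1^{(m-1)}(b)=0,\qquad Y_2^{(m-1)}(a)=0,\qquad Q_1(Y_1,Y_2)\geq0.
$$
\end{lemma}

\begin{proof}
We use Remark \ref{rem:P1}. By Lemma \ref{lem:zeros}(2), there is a unique $h\in\cZ$ with
$$
L_1h=0,\qquad h^{(m-1)}(a)=u^{(m)}(a),\qquad h^{(m-1)}(b)=0.
$$
It has $2m-1$ zeros at the end points, and hence none in $J$. It is positive near $a$ by
\eqref{eq:sign}, so $h>0$ in $J$. Since $\Gamma\|G_1\|<1$, the series
$$
Y_1=\sum_{k=0}^\infty(\Gamma G_1)^kh
$$
converges in $L^2(J,\gamma)$, and $Y_1\geq0$ by Lemma \ref{lem:pos}. From
$Y_1=h+\Gamma G_1Y_1$, we see that $L_1Y_1=\Gamma Y_1$, that $Y_1$ is smooth on $[a,b]$, and that
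its derivatives of order less than $m$ agree with those of $h$ at the end points. Since $Y_1$
is non-negative and vanishes to order at least $m$ at $b$, we have $(-1)^mY_1^{(m)}(b)\geq0$.

Put $Y_2=u'-Y_1$. Then $Y_2^{(m-1)}(a)=0$ and $Y_2^{(m-1)}(b)=u^{(m)}(b)$. By
\eqref{eq:green1} and \eqref{eq:sign},
$$
Q_1(Y_1,Y_2)=\varphi(b)\,Y_1^{(m)}(b)\,u^{(m)}(b)\geq0.
$$
\end{proof}

\begin{theorem}\label{thm:unstable}
Every critical bounded interval is weakly unstable.
\end{theorem}

\begin{proof}
Let $\kappa=Q_1(Y_1,Y_2)\geq0$. By \eqref{eq:null}, $Q_1(Y_1,Y_1)=Q_1(Y_2,Y_2)=-\kappa$. The
function
$$
V=\frac{Y_1}{\varphi(a)}+\frac{Y_2}{\varphi(b)}
$$
satisfies the assumption of Proposition \ref{prop:second}, and in particular it is not zero.
Therefore
$$
\frac12\Gamma''(0)\leq Q_1(V,V)-R(V,V)
=-\kappa\Bigl(\frac1{\varphi(a)}-\frac1{\varphi(b)}\Bigr)^2-R(V,V)<0.
$$
\end{proof}

\begin{theorem}\label{thm:line}
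For $0<v<1$, the number $\Gamma_*(v)$ is the fundamental tone of a half-line of measure $v$.
For every minimizer $w$ in \eqref{eq:star}, the set $\{w\neq0\}$ is such a half-line up to a
null set.
\end{theorem}

\begin{proof}
A minimizer $w$ is of class $C^{m-1}$. Let $K$ be the set of common zeros of
$w,w',\dots,w^{(m-1)}$. A zero of $w$ outside $K$ is isolated, so $\gamma(\R\setminus K)\leq v$.
For every component $J$ of $\R\setminus K$, the function $w1_J$ is a non-zero element of
$W_0^m(J)$. Thus
$$
\Gamma_*(v)=E(w)\geq\sum_JE(w1_J)\geq\sum_J\Gamma(J)\|w1_J\|^2.
$$
Every interval of measure at most $v$ has fundamental tone at least $\Gamma_*(v)$. It follows
that $\Gamma(J)=\Gamma_*(v)$ and $E(w1_J)=\Gamma_*(v)\|w1_J\|^2$ for every component $J$.

If $J$ were bounded, then $\Gamma(J_s)$ would have a local minimum at $s=0$, contrary to Theorem
\ref{thm:unstable}. So $J$ is a half-line. If $\gamma(J)<v$, then $w1_J$ is a multiple of a
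first eigenfunction of a larger half-line of measure $v$. It is then analytic on that half-line
and vanishes on a subinterval, which is impossible. Hence $\gamma(J)=v$, and $J$ is the only
component.
\end{proof}

\begin{corollary}\label{cor:lip}
For $0<v<1$, there is a constant $C$ such that $\Gamma_*(v')\geq\Gamma_*(v)-C|v'-v|$ for all $v'$
close to $v$.
\end{corollary}

\begin{proof}
We may assume $v'>v$. Let $(t,\infty)$ and $(t-\delta,\infty)$ have measures $v$ and $v'$, so
that $\delta=O(v'-v)$. Let $w$ be a first eigenfunction of $(t-\delta,\infty)$ and
$w_\delta(x)=w(x-\delta)$. Then
$$
E(w_\delta)=\int q(w)e^{-\delta x-\delta^2/2}d\gamma,\qquad
\|w_\delta\|^2=\int w^2e^{-\delta x-\delta^2/2}d\gamma.
$$
For small $\delta$, we have $|e^{-\delta x-\delta^2/2}-1|\leq C\delta e^{|x|}$. By Lemma
\ref{lem:moment} with $K=\Gamma_*(v)$, the two quantities are $\Gamma_*(v')+O(\delta)$ and
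$1+O(\delta)$. Since $w_\delta$ vanishes outside $(t,\infty)$, we conclude that
$\Gamma_*(v)\leq\Gamma_*(v')+O(\delta)$.
\end{proof}

\section{The $\cF$-functional and Gaussian lines}

\noindent
In this section, we vary the center and the scale of the Gaussian measure, as in \cite{CM} and
\cite{CW}, except that the scale is allowed to depend on the direction. For a bounded continuous
function $f$ on $\R^n$, a point $y\in\R^n$ and a linear map $T$ of $\R^n$ with operator norm at
most $1$, define
$$
\cF_f(y,T)=\int f(y+Tx)\,d\gamma(x).
$$
For a unit vector $\theta$ and $|s|\leq\frac12$, put
\begin{equation}\label{eq:As}
D_s=I-(1-\sqrt{1-s^2})\,\theta\otimes\theta,\qquad A_sx=D_sx+s\theta.
\end{equation}
The contraction in $A_s$ is chosen to cancel the second variation of the translation.

\begin{lemma}\label{lem:As}
For $h\geq0$, we have $\int h\circ A_s\,d\gamma\leq2\int h\,d\gamma$. If
$\int|h|(1+|x|)^6d\gamma<\infty$, then
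\begin{equation}\label{eq:exp}
\int h\circ A_s\,d\gamma=\int h\,d\gamma+s\int h\,\langle x,\theta\rangle\,d\gamma+O(|s|^3).
\end{equation}
\end{lemma}

\begin{proof}
The image of $\gamma$ under $A_s$ is $k_s(\langle x,\theta\rangle)d\gamma$, where
$$
k_s(t)=\frac1{\sqrt{1-s^2}}\exp\Bigl(\frac12-\frac{(1-st)^2}{2(1-s^2)}\Bigr).
$$
For $|s|\leq\frac12$, we have $k_s\leq2$ and $|\partial_s^3k_s(t)|\leq C(1+|t|)^6$. For fixed
$t$, we have $\log k_s(t)=st-\frac12s^2t^2+O(|s|^3)$. Hence $k_0=1$, $\partial_sk_s|_{s=0}=t$ and
$\partial^2_sk_s|_{s=0}=0$, and Taylor's formula gives \eqref{eq:exp}.
\end{proof}

\begin{proposition}\label{prop:needle}
Let $f$ and $g$ be bounded continuous functions on $\R^n$ with $\int f\,d\gamma<0$ and
$\int g\,d\gamma<0$. Then there are $y,\xi\in\R^n$ with $|\xi|\leq1$ such that
$$
\int_\R f(y+t\xi)\,d\gamma(t)<0,\qquad\int_\R g(y+t\xi)\,d\gamma(t)<0.
$$
\end{proposition}

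\begin{proof}
Let $|T|$ denote the Hilbert-Schmidt norm, and set
$$
\Psi(y,T)=\max\{\cF_f(y,T),\cF_g(y,T)\}+\varepsilon\Bigl(\frac12|y|^2+|T|^2\Bigr),
$$
where $\varepsilon>0$ is so small that $\Psi(0,I)<0$. The function $\Psi$ is continuous and tends
to $+\infty$ as $|y|\to\infty$. So it attains its minimum at some $(y,T)$, and there $\cF_f$ and
$\cF_g$ are both negative.

Suppose that $T$ has rank at least $2$. Then there is a unit vector $\theta$ orthogonal to
$\ker T$ such that
$$
\int f(y+Tx)\langle x,\theta\rangle d\gamma=\int g(y+Tx)\langle x,\theta\rangle d\gamma=:\beta.
$$
The pair $(y_s,T_s)=(y+sT\theta,TD_s)$ is admissible, and $y_s+T_sx=y+TA_sx$. By
\eqref{eq:exp}, both $\cF_f$ and $\cF_g$ change by $\beta s+O(|s|^3)$. Moreover,
$|T_s|^2=|T|^2-s^2|T\theta|^2$. Therefore
$$
\Psi(y_s,T_s)+\Psi(y_{-s},T_{-s})=2\Psi(y,T)-\varepsilon s^2|T\theta|^2+O(|s|^3).
$$
Since $T\theta\neq0$, this contradicts minimality. Hence $Tx=\langle x,\theta_0\rangle\xi$ for a
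unit vector $\theta_0$ and some $\xi$ with $|\xi|\leq1$, and the assertion follows.
\end{proof}

\begin{remark}
Proposition \ref{prop:needle} is a variant of the localization lemma of Lov\'asz and Simonovits
\cite{LS} in which the needles are Gaussian measures on whole lines. The idea of decomposing a
Gaussian into narrower Gaussians, in directions chosen to preserve a constraint, comes from the
stochastic localization of Eldan \cite{El}; see also Klartag \cite{Kl2}. The proof above replaces
the stochastic process by a minimum of the $\cF$-functional.
\end{remark}

\section{A classification of extremal domains}

\noindent
We now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $P(t)=(t+\tau_1)\cdots(t+\tau_m)$ with $m\geq1$ and $\tau_i\geq0$. Let $\Omega\subset\R^n$ be
open with $0<\gamma(\Omega)<1$, and let $H$ be an open half-space with
$\gamma(H)=\gamma(\Omega)$. Then the fundamental tones of $P(-\cL)$ satisfy
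$$
\Gamma(\Omega)\geq\Gamma(H)=\Gamma_*(\gamma(\Omega)).
$$
If equality holds, then $\Omega$ coincides with a half-space up to a null set.
\end{theorem}

\begin{remark}
For $P(t)=t^2$, this is \eqref{eq:conj}. For $m=1$, it is the inequality of Ehrhard \cite{Eh}.
The lower bound does not depend on $n$.
\end{remark}

\noindent
We treat the inequality and the equality case in two propositions.

\begin{proposition}\label{prop:ineq}
If $\Omega\subset\R^n$ is open and $v=\gamma(\Omega)\in(0,1)$, then
$\Gamma(\Omega)\geq\Gamma_*(v)$.
\end{proposition}

\begin{proof}
Suppose that $E(u)<\Gamma_*(v)\|u\|^2$ for some $u\in C_c^\infty(\Omega)$. Choose a continuous
function $\chi:\R^n\to[0,1]$ with compact support in $\Omega$ which equals $1$ on the support of
$u$. Then $\int\chi\,d\gamma<v$. We apply Proposition \ref{prop:needle} to
$$
f=q(u)-\Gamma_*(v)u^2,\qquad g=\chi-v,
$$
and put $w(t)=u(y+t\xi)$. The derivatives of $w$ are bounded, so $w\in W^m(\R)$. Since
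$|\xi|\leq1$, we have $|w^{(j)}(t)|\leq|\nabla^ju|(y+t\xi)$ for all $j$. Hence
$$
E(w)<\Gamma_*(v)\|w\|^2,\qquad\gamma(\{w\neq0\})\leq\int_\R\chi(y+t\xi)\,d\gamma(t)<v.
$$
This contradicts \eqref{eq:star}.
\end{proof}

\begin{proposition}\label{prop:rigid}
Assume that $\Gamma(\Omega)=\Gamma_*(v)$, where $v=\gamma(\Omega)\in(0,1)$, and let $u$ be a
first eigenfunction. Then $\partial_\theta u=0$ for every unit vector $\theta$ orthogonal to
$\int_\Omega x\,d\gamma$.
\end{proposition}

\begin{proof}
Let $A_s$ be given by \eqref{eq:As}, and put $\Omega_s=A_s^{-1}(\Omega)$ and $u_s=u\circ A_s$. By
Lemma \ref{lem:As}, we have $u_s\in W_0^m(\Omega_s)$ and $\|u_s\|^2\leq2$. By the choice of
$\theta$, the same lemma gives $\gamma(\Omega_s)=v+O(|s|^3)$. So the variation preserves the
weighted volume to second order. Proposition \ref{prop:ineq} and Corollary \ref{cor:lip} give
\begin{equation}\label{eq:lower}
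E(u_s)-\Gamma_*(v)\|u_s\|^2\geq-C|s|^3.
\end{equation}
Since $D_s$ is a contraction, $|\nabla^ju_s|\leq|\nabla^ju|\circ A_s$ for every $j$. For $j=1$,
we have the identity
$$
|\nabla u_s|^2=\bigl(|\nabla u|^2-s^2(\partial_\theta u)^2\bigr)\circ A_s.
$$
Let $f=q(u)-\Gamma_*(v)u^2$, so that $\int f\,d\gamma=0$. By Lemma \ref{lem:moment}, we may apply
\eqref{eq:exp} to $f$ and to $(\partial_\theta u)^2$. We obtain
\begin{equation}\label{eq:upper}
E(u_s)-\Gamma_*(v)\|u_s\|^2\leq
s\int f\langle x,\theta\rangle d\gamma-c_1s^2\|\partial_\theta u\|^2+C|s|^3.
\end{equation}
Adding the inequalities \eqref{eq:lower} and \eqref{eq:upper} for $s$ and $-s$, we find
$c_1s^2\|\partial_\theta u\|^2\leq2C|s|^3$. We divide by $s^2$ and let $s\to0$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:main}}. Let $v=\gamma(\Omega)$. By rotation, we may take
$H=\{x_1>t\}$. Write $x=(x_1,x')$, and let $\zeta\in C_c^\infty(\R^{n-1})$ equal $1$ near the
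origin. Testing with $w(x_1)\zeta(x'/r)$ for $w\in C_c^\infty((t,\infty))$ and letting
$r\to\infty$, we get $\Gamma(H)\leq\Gamma((t,\infty))$. The right side equals $\Gamma_*(v)$ by
Theorem \ref{thm:line}. Proposition \ref{prop:ineq}, applied to $\Omega$ and to $H$, now gives
$\Gamma(\Omega)\geq\Gamma_*(v)=\Gamma(H)$.

Assume that equality holds, and let $u$ be a first eigenfunction of $\Omega$. By Proposition
\ref{prop:rigid}, $u(x)=w(\langle x,\theta_0\rangle)$ for a unit vector $\theta_0$ and some
$w\in W^m(\R)$. Since $u=0$ almost everywhere outside $\Omega$, the function $w$ is a minimizer
in \eqref{eq:star}. By Theorem \ref{thm:line}, the set $\{u\neq0\}$ is a half-space of measure
$v$ up to a null set. This half-space is contained in $\Omega$ up to a null set, and the two sets
have the same measure. \hfill$\Box$

\section{A lower bound for the fundamental tone of weighted manifolds}

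\noindent
B\'erard and Meyer \cite{BM} compared the first Dirichlet eigenvalue on a manifold of positive
Ricci curvature with that of a spherical cap, and Krist\'aly \cite{Kr} studied the corresponding
question for plates. Under the condition ${\rm Ric}+\nabla^2f\geq g$, Bakry and Ledoux \cite{BL}
showed that the model for the isoperimetric problem is the Gaussian line. In this section, we
show that it is also the model for clamped plates. We take $P(t)=t(t+\tau)$ with $\tau\geq0$, so
that $q(w)=(w'')^2+(1+\tau)(w')^2$ on the line.

\begin{theorem}\label{thm:manifold}
Let $(M,g)$ be a complete connected Riemannian manifold of dimension at least $2$. Let $f$ be a
smooth function such that ${\rm Ric}+\nabla^2f\geq g$ and $d\mu=e^{-f}d{\rm vol}$ is a
probability measure. Put $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$. If
$\Omega\subset M$ is open and $v=\mu(\Omega)\in(0,1)$, then
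$$
\int_M\bigl((\Delta_fu)^2+\tau|\nabla u|^2\bigr)d\mu\geq\Gamma_*(v)\int_Mu^2d\mu
\qquad\text{for all }u\in C_c^\infty(\Omega).
$$
\end{theorem}

\noindent
We need two known results. The first is a special case of the theorem of Fradelizi and Gu\'edon
\cite{FG}.

\begin{lemma}[\cite{FG}]\label{lem:FG}
Let $f_1$ and $f_2$ be continuous on a compact interval $K$. Consider the log-concave probability
measures $\nu$ on $K$ with $\int f_2\,d\nu\geq0$, and assume that there is at least one. Then the
supremum of $\int f_1\,d\nu$ over these measures is attained at a Dirac mass or at a measure
whose density is proportional to $e^{cx}1_{[\alpha,\beta]}(x)$ for some $c\in\R$ and
$[\alpha,\beta]\subset K$.
\end{lemma}

\noindent
The second is a special case of the needle decomposition of Klartag \cite[Theorem 1.2]{Kl1}.

\begin{lemma}[\cite{Kl1}]\label{lem:Kl}
Let $(M,g,\mu)$ be as in Theorem \ref{thm:manifold}. Let $h$ be integrable, with
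$\int h\,d\mu=0$ and $\int|h(x)|\,d(x_0,x)\,d\mu<\infty$ for some $x_0\in M$. Then there is a
disintegration $\mu=\int\mu_\omega\,d\pi(\omega)$ such that, for $\pi$-almost every $\omega$,
we have $\int h\,d\mu_\omega=0$ and one of the following holds:
\begin{enumerate}
\item $\mu_\omega$ is supported at one point;
\item $\mu_\omega$ is the image of $e^{-\psi(t)}dt$ under a minimizing unit speed geodesic
$\sigma:I\to M$, where $I$ is an open interval, $\psi$ is smooth and $\psi''\geq1$.
\end{enumerate}
\end{lemma}

\noindent
We first extend the result on the line to truncated Gaussians.

\begin{lemma}\label{lem:trunc}
Let $\nu$ be the normalized restriction of $\gamma$ to a bounded interval $[\alpha,\beta]$. If $w$
is smooth on $[\alpha,\beta]$ and $\nu(\{w\neq0\})\leq v<1$, then
$\int q(w)\,d\nu\geq\Gamma_*(v)\int w^2d\nu$.
\end{lemma}

\begin{proof}
Let $K_0$ be the set of common zeros of $w$ and $w'$. It suffices to prove the inequality on each
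component $J$ of $[\alpha,\beta]\setminus K_0$. The zeros of $w$ in $J$ are isolated, so
$\gamma(J)\leq\nu(J)\leq v$. If both end points of $J$ lie in $K_0$, then $w1_J\in W^2(\R)$, and
the inequality follows from \eqref{eq:star}.

Otherwise, after a reflection, $J=(a,\beta]$ with $a>\alpha$ and $w(a)=w'(a)=0$. Let $\Phi$ be the
distribution function of $\gamma$ and $z=\gamma([\alpha,\beta])$. The increasing map
$S:\R\to(\alpha,\beta)$ defined by $\Phi(S(x))=\Phi(\alpha)+z\Phi(x)$ sends $\gamma$ to $\nu$.
The function $\varphi\circ\Phi^{-1}$ is concave and non-negative on $[0,1]$, and
$\Phi(\alpha)/(1-z)\in[0,1]$. Hence $\varphi(S(x))\geq z\varphi(x)$, that is, $S'\leq1$. With
$t=S^{-1}(a)$, define
$$
\widetilde w(x)=\int_t^x|w'(S(r))|\,dr\quad\text{for }x>t,\qquad
\widetilde w(x)=0\quad\text{for }x\leq t.
$$
Then $\widetilde w\in W^2(\R)$ and $\gamma((t,\infty))=\nu(J)\leq v$. Almost everywhere on
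$(t,\infty)$, we have
$$
\widetilde w\geq|w|\circ S,\qquad\widetilde w'=|w'|\circ S,\qquad
|\widetilde w''|\leq|w''|\circ S.
$$
Therefore
$\int_Jq(w)d\nu\geq E(\widetilde w)\geq\Gamma_*(v)\|\widetilde w\|^2\geq\Gamma_*(v)\int_Jw^2d\nu$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:manifold}}. By the Bochner formula,
$$
\int_M\bigl((\Delta_fu)^2+\tau|\nabla u|^2\bigr)d\mu
\geq\int_M\bigl(|\nabla^2u|^2+(1+\tau)|\nabla u|^2\bigr)d\mu.
$$
Under the curvature assumption, the distance function is integrable (see
\cite[Chapter 5]{BGL}). So Lemma \ref{lem:Kl} applies to $h=1_\Omega-v$. Since $h$ has no zeros,
almost every non-zero $\mu_\omega$ is of type (2). Fix such a measure, let $\nu$ be the
normalization of $e^{-\psi}dt$, and put $w=u\circ\sigma$. Then
$$
\nu(\sigma^{-1}(\Omega))=v,\qquad|w'|\leq|\nabla u|\circ\sigma,\qquad
|w''|\leq|\nabla^2u|\circ\sigma.
$$
It is enough to prove $\int q(w)d\nu\geq\Gamma_*(v)\int w^2d\nu$.

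Suppose that this fails. Take a continuous function from $M$ to $[0,1]$ with compact support in
$\Omega$ which equals $1$ on the support of $u$, and let $\chi$ be its composition with $\sigma$.
Since $I$ is connected and $0<v<1$, the continuous function $\chi$ is not the indicator of the
open set $\sigma^{-1}(\Omega)$. Hence $\int\chi\,d\nu<v$. Put
$$
f_1=\bigl(\Gamma_*(v)w^2-q(w)\bigr)\varphi,\qquad f_2=(v-\chi)\varphi.
$$
The function $e^{-\psi}/\varphi$ is log-concave. On a sufficiently large compact interval
$K\subset I$, both $f_1$ and $f_2$ have positive integral against it. Lemma \ref{lem:FG} gives a
measure $\nu_0$ of one of the two special types with $\int f_1d\nu_0>0$ and
$\int f_2d\nu_0\geq0$.

If $\nu_0$ is a Dirac mass at $x$, then $\chi(x)\leq v<1$. Thus $w(x)=0$ and $f_1(x)\leq0$, which
is impossible. In the other case, $\varphi\,d\nu_0$ is proportional to a translate of $\gamma$
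restricted to a bounded interval. For the normalized measure, the set $\{w\neq0\}$ has measure at
most $v$, while the integral of $\Gamma_*(v)w^2-q(w)$ is positive. After a translation, this
contradicts Lemma \ref{lem:trunc}. \hfill$\Box$

\begin{remark}
The constant in Theorem \ref{thm:manifold} cannot be improved for any $v$, as half-spaces in Gauss
space show. After rescaling the metric, the theorem applies to every complete gradient shrinking
Ricci soliton.
\end{remark}

\noindent
Theorem \ref{thm:manifold} is limited to fourth order, and we have not determined its equality
case. This suggests the following question.

\vskip2mm
\noindent
{\bf Problem 8.1}. If the constant $\Gamma_*(v)$ in Theorem \ref{thm:manifold} is optimal for some
$\Omega\subset M$, must $(M,g,\mu)$ split off a Gaussian line?

\begin{thebibliography}{99}

\bibitem{AB} M. S. Ashbaugh and R. D. Benguria, On Rayleigh's conjecture for the clamped plate and
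its generalization to three dimensions, Duke Math. J. 78 (1995), 1-17.

\bibitem{AL} M. S. Ashbaugh and R. S. Laugesen, Fundamental tones and buckling loads of clamped
plates, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 23 (1996), 383-402.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, Analysis and Geometry of Markov Diffusion
Operators, Springer, 2014.

\bibitem{BL} D. Bakry and M. Ledoux, L\'evy-Gromov's isoperimetric inequality for an infinite
dimensional diffusion generator, Invent. Math. 123 (1996), 259-281.

\bibitem{BBJ} M. Barchiesi, A. Brancolini and V. Julin, Sharp dimension free quantitative
estimates for the Gaussian isoperimetric inequality, Ann. Probab. 45 (2017), 668-697.

\bibitem{BM} P. B\'erard and D. Meyer, In\'egalit\'es isop\'erim\'etriques et applications,
Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 513-541.

\bibitem{CL} L. M. Chasman and J. J. Langford, The clamped plate in Gauss space, Ann. Mat. Pura
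Appl. 195 (2016), 1977-2005.

\bibitem{CW} Q.-M. Cheng and G. Wei, Complete $\lambda$-hypersurfaces of weighted
volume-preserving mean curvature flow, Calc. Var. Partial Differential Equations 57 (2018),
Art. 32.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, Generic mean curvature flow I; generic
singularities, Ann. of Math. 175 (2012), 755-833.

\bibitem{Co} W. A. Coppel, Disconjugacy, Lecture Notes in Math. 220, Springer, 1971.

\bibitem{Eh} A. Ehrhard, In\'egalit\'es isop\'erim\'etriques et int\'egrales de Dirichlet
gaussiennes, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 317-332.

\bibitem{El} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic
localization scheme, Geom. Funct. Anal. 23 (2013), 532-569.

\bibitem{FG} M. Fradelizi and O. Gu\'edon, The extreme points of subsets of $s$-concave
probabilities and a geometric localization theorem, Discrete Comput. Geom. 31 (2004), 327-335.

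\bibitem{Ka} T. Kato, Perturbation Theory for Linear Operators, second edition, Springer, 1976.

\bibitem{Kl1} B. Klartag, Needle decompositions in Riemannian geometry, Mem. Amer. Math. Soc. 249
(2017), no. 1180.

\bibitem{Kl2} B. Klartag, Eldan's stochastic localization and tubular neighborhoods of
complex-analytic sets, J. Geom. Anal. 28 (2018), 2008-2027.

\bibitem{Kr} A. Krist\'aly, Lord Rayleigh's conjecture for vibrating clamped plates in positively
curved spaces, Geom. Funct. Anal. 32 (2022), 881-937.

\bibitem{LS} L. Lov\'asz and M. Simonovits, Random walks in a convex body and an improved volume
algorithm, Random Structures Algorithms 4 (1993), 359-412.

\bibitem{MR} M. McGonagle and J. Ross, The hyperplane is the only stable, smooth solution to the
isoperimetric problem in Gaussian space, Geom. Dedicata 178 (2015), 277-296.

\bibitem{N} N. S. Nadirashvili, Rayleigh's conjecture on the principal frequency of the clamped
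plate, Arch. Rational Mech. Anal. 129 (1995), 1-10.

\bibitem{R} Lord Rayleigh, The Theory of Sound, Vol. I, Macmillan, 1877.

\bibitem{T} G. Talenti, On the first eigenvalue of the clamped plate, Ann. Mat. Pura Appl. 129
(1981), 265-280.

\end{thebibliography}

\end{document}
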